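\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\sloppy
\allowdisplaybreaks
\title[Acyclicity of a random subgraph]
{Sharp bounds on the probability that a random subgraph has no circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be an $n$-vertex graph of average degree at least $\mu>2$, and keep each edge independently with probability $p$. Nelson proved that a circuit survives with high probability if $p$ exceeds $\frac1{\mu-1}$ by a constant. We show that at $p=\frac1{\mu-1}$ the probability of having no circuit is at most $n^{-1/6+o(1)}$, and that it still tends to zero at $p=\frac1{\mu-1}-o(\frac1{\log n})$. For larger $p$ we give an explicit exponential bound. When $\mu$ is an integer, the exponent $\frac16$, the scale $\frac1{\log n}$ and the exponential rate are all best possible. For other $\mu$ we lower the threshold, and we find it exactly for $2k$ values of $\mu$ in each interval $(k,k+1)$.
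\end{abstract}

\maketitle

\section{Introduction}

Form a random spanning subgraph of a graph $G$ by keeping each edge independently with probability $p$, and let $F_G(p)$ be the probability that it has no circuit. Our main result is as follows.

\begin{theorem}\label{main}
For each $\mu>2$ there is a constant $A$ with the following property. If $G$ has $n$ vertices and average degree at least $\mu$, and $p\ge\frac{1-\eps}{\mu-1}$ for some $\eps\in[0,1]$, then
\[F_G(p)\le A\left(\sqrt{\eps\log n}+n^{-1/6}(\log n)^{4/3}\right).\]
\end{theorem}

Nelson \cite{nelson}, extending a theorem of Alon and Bachmat \cite{ab} on regular graphs, proved that $F_G(p)\to0$ when $p$ is a fixed amount above $\frac1{\mu-1}$. For integral $\mu$ this fails a fixed amount below $\frac1{\mu-1}$ \cite{ab}. Theorem~\ref{main} treats the range in between, including the critical value. For integral $\mu$ and $p=\frac{1-\eps}{\mu-1}$, Theorem~\ref{lower} gives graphs with
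\[F_G(p)\ge c\min\left\{1,\ \sqrt{\eps\log n}+n^{-1/6}(\log n)^{1/2}\right\}.\]
For such $\mu$, then, a circuit is guaranteed with high probability if and only if $\eps\log n\to0$. We do not close the gap between the exponents $\frac12$ and $\frac43$ of the logarithm.

In the range of Nelson's theorem we obtain a bound with no error term.

\begin{theorem}\label{super}
Let $\mu>2$ and $\eps\ge0$, let $p=\frac1{\mu-1}+\eps<1$, and put
\[q=\frac1{(\mu-1)^2p},\qquad \beta=(\mu-1)p\left(\frac{1-p}{1-q}\right)^{\mu/2-1}.\]
If $G$ has $n$ vertices and average degree at least $\mu$, then $F_G(p)\le\beta^n\le e^{-\mu\eps^3n}$.
\end{theorem}

For integral $\mu$ the base $\beta$ is optimal for every $p$. Indeed, the evaluation of the Tutte polynomial at $(\frac1p,1)$ by Bencs and Csikv\'ari \cite[Theorem 1.3]{bc1} says that $F_G(p)^{1/n}\to\beta$ for connected $\mu$-regular graphs with girth tending to infinity. The case of Theorem~\ref{super} in which $G$ is regular and $p=\frac12$ was conjectured in \cite{bc2} and recently proved by Wu, Lu and Dong \cite{wld}. The point of Theorem~\ref{super} is that it needs only the average degree.

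Now let $\mu=k+\nu$, where $k\ge2$ is an integer and $0<\nu<1$. Put
\[r_1(\lambda)=\frac{\lambda^2+k}{(k+1)\lambda},\qquad r_2(\lambda)=\frac{k\lambda}{\lambda^2+k-1}.\]
We will see that the equation
\begin{equation}\label{root}
\frac{\lambda-k+1}{k-\lambda}\,\min\{r_1(\lambda),r_2(\lambda)\}=\frac{\nu}{1-\nu}
\end{equation}
has a unique solution $\lambda_\mu\in(k-1,k)$, and that $\lambda_\mu>\mu-1$.

\begin{theorem}\label{frac}
Let $\mu=k+\nu$ be as above.
\begin{enumerate}[(i)]
\item For each $p>1/\lambda_\mu$ there is $c>0$ such that $F_G(p)\le e^{-cn}$ for every $n$-vertex graph $G$ of average degree at least $\mu$.
\item Suppose that $\frac\nu{1-\nu}$ equals $\frac j{k+1}$ or $\frac kj$ for some $j\in\{1,\dots,k\}$. For each $p<1/\lambda_\mu$ there are graphs $G$ of average degree $\mu$ with $|V(G)|\to\infty$ and $F_G(p)\to1$.
\end{enumerate}
\end{theorem}

For example, the exact threshold for $\mu=\frac52$ is $1/\lambda\approx0.6573$, where $\lambda^3=\lambda+2$. Nelson observed that the threshold is below $\frac1{\mu-1}$ for nonintegral $\mu$, using estimates from \cite{ahl} and \cite{nvz}; at $\mu=\frac52$ these give about $0.6598$ and $0.6662$ respectively. Our calculation is a non-backtracking counterpart of a bound of Ben-Shimon, Eisner and Hoory \cite{beh} on the adjacency spectral radius, in which the same values of $\nu$ and the same extremal structure appear.

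The proofs do not use the zero-one law on which \cite{nelson} rests. Section~\ref{forests} compares $F_G(p)$ with its value at smaller, nonuniform edge probabilities. This gives the exponential bounds and reduces Theorem~\ref{main} to nearly regular graphs. Section~\ref{lifts} constructs the examples. In Section~\ref{circuits} we lower the edge probabilities of a nearly regular graph so that its circuits are spread evenly, and then apply a form of Janson's inequality.

For large components, rather than circuits, under an average degree condition, see \cite{cmw}.

\section{Preliminaries}

Graphs are simple and, apart from covering trees, finite. Logarithms are natural. For $G=(V,E)$ we write $n=|V|$, $m=|E|$, and $d_v$ for the degree of $v$. Given $x\in[0,1]^E$, an \emph{$x$-random} subset of $E$ contains each edge $e$ independently with probability $x_e$, and $F_G(x)$ is the probability that it contains no circuit. Lowering $x$ or deleting edges cannot decrease $F_G(x)$. The \emph{weight} $x(W)$ of a subgraph or walk $W$ is the product of $x_e$ over its edges, with multiplicity.

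\subsection*{Correlation inequalities}
Harris' inequality \cite{harris} states that any two decreasing events for an $x$-random set are nonnegatively correlated. An \emph{ear} of a circuit $C$ is a path that has two distinct ends on $C$ and has no other vertex, and no edge, in $C$. A \emph{theta} is the union of a circuit and one of its ears. The next lemma adapts the proof of Janson's inequality by Boppana and Spencer \cite{bs}.

\begin{lemma}\label{janson}
If $x\in[0,1)^E$, then $\log F_G(x)\le-\sum_Cx(C)+3\sum_Tx(T)$, where $C$ ranges over the circuits and $T$ over the thetas of $G$.
\end{lemma}
\begin{proof}
Let $X$ be $x$-random, and order the circuits. For a circuit $C$, let $N_1$ be the event that $X$ contains no earlier circuit sharing an edge with $C$, and $N_2$ the event that it contains no earlier circuit edge-disjoint from $C$. Let $N_3$ be the event that $X$ contains no ear of $C$. Every other circuit sharing an edge with $C$ contains an ear of $C$, so $N_3\subseteq N_1$. The events $N_2,N_3$ are decreasing and do not depend on the edges of $C$. Hence
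\begin{align*}
\prob(C\subseteq X\mid N_1\cap N_2)&\ge\prob(\{C\subseteq X\}\cap N_3\mid N_2)\\
&\ge x(C)\prob(N_3)\ge x(C)\Big(1-\sum_Rx(R)\Big),
\end{align*}
where $R$ ranges over the ears of $C$. Now $F_G(x)$ is the product over $C$ of the complementary conditional probabilities, and each theta has the form $C\cup R$ in three ways.
\end{proof}

\subsection*{Non-backtracking walks}
A walk $(v_0,\dots,v_t)$ is \emph{non-backtracking} if $v_{i-1}\ne v_{i+1}$ for $0<i<t$. It is a \emph{tour} if in addition $t\ge1$, $v_t=v_0$ and $v_{t-1}\ne v_1$. An \emph{arc} is an ordered pair of adjacent vertices. Let $B_x$ be the matrix indexed by arcs whose $((u,v),(v,v'))$ entry is $x_{uv}$ when $v'\ne u$, all other entries being zero. Then $\tr B_x^t$ is the total weight of the tours of length $t$. We write $B(G)$ for $B_x$ with $x\equiv1$, and $\lambda_*$ for the spectral radius, which for a nonnegative matrix is an eigenvalue.

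We need weighted forms of two known facts. The first is due to Alon, Hoory and Linial \cite{ahl}.

\begin{lemma}\label{entropy}
If $G$ has minimum degree at least $2$ and average degree at least $\mu\ge 2$, and $x\in(0,1]^E$, then $\lambda_*(B_x)\ge(\mu-1)\prod_ex_e^{1/m}$.
\end{lemma}
\begin{proof}
Choose an arc $e_0$ uniformly, and choose each $e_{i+1}$ uniformly among the non-backtracking continuations of $e_i$. Each $e_i$ is then uniform. If $v_i$ is the head of $e_i$, the sum of the entries of $B_x^t$ is $2m\,\ev\prod_{i<t}x_{e_i}(d_{v_i}-1)$. By Jensen's inequality this is at least
\[2m\exp\Big(\frac tm\sum_e\log x_e+\frac t{2m}\sum_vd_v\log(d_v-1)\Big).\]
Since $z\log(z-1)$ is convex on $[2,\infty)$, the lemma follows on taking $t$-th roots and letting $t\to\infty$.
\end{proof}

The second is due to Kotani and Sunada \cite{ks} for constant weights. The proof begins with the elimination behind the Ihara--Bass formula.

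\begin{lemma}\label{nonreal}
Let $d\ge3$. If $G$ has maximum degree at most $d$ and $x\in[0,\frac1{d-1}]^E$, then each non-real eigenvalue $z$ of $B_x$ satisfies $|z|\le(d-1)^{-1/2}$.
\end{lemma}
\begin{proof}
Suppose that $z$ is a counterexample, with eigenvector $f$. Put $y_e=x_e/z$. Then $y_e=\sigma_e\omega$, where $0\le\sigma_e<1$ and $\omega$ is a fixed non-real number with $|\omega|^2=\frac1{d-1}$. Let $\xi_u=\sum_{v\sim u}f(u,v)$. For $e=uv$ we have $f(u,v)=y_e(\xi_v-f(v,u))$, and likewise with $u,v$ exchanged. So
\[f(u,v)=\frac{y_e\xi_v-y_e^2\xi_u}{1-y_e^2},\]
and in particular $\xi\ne0$. Put $a_e=\frac12|\xi_u-\xi_v|^2$ and $b_e=\frac12|\xi_u+\xi_v|^2$. Multiplying by $\overline{\xi_u}$ and summing over arcs gives
\[\sum_u|\xi_u|^2=\sum_e\Big(\frac{b_ey_e}{1+y_e}-\frac{a_ey_e}{1-y_e}\Big).\]
Let $\phi(y)=1+\frac{dy}{1-y}$. Since $\sum_e(a_e+b_e)=\sum_ud_u|\xi_u|^2$, we get
\begin{equation}\label{hull}
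\sum_u(d-d_u)|\xi_u|^2\phi(0)+\sum_e\big(a_e\phi(y_e)+b_e\phi(-y_e)\big)=0.
\end{equation}
The coefficients here are nonnegative and not all zero. The number $\tau=(d-1)\omega-\overline\omega$ is not real, and for real $\sigma$ with $|\sigma|<1$ we have
\[\phi(\sigma\omega)=\frac{(1-\sigma^2)+\sigma\tau}{|1-\sigma\omega|^2}.\]
So every value of $\phi$ in (\ref{hull}) has positive first coordinate in the real basis $(1,\tau)$ of $\mathbb C$, a contradiction.
\end{proof}

\section{Forests}\label{forests}

For $x\in[0,1)^E$, put $w_e=\frac{x_e}{1-x_e}$ and
\[D_v(x)=1+\sum_{e\ni v}w_e,\qquad a_x(uv)=\frac{w_{uv}(1+w_{uv})}{D_u(x)D_v(x)},\]
and let $\Pi(x)=\prod_e(1-x_e)\prod_vD_v(x)$. The proof of the following comparison refines the pseudoforest expansion of Bencs and Csikv\'ari \cite{bc1}, and then applies Shearer's monotonicity argument \cite{shearer,ss}.

\begin{lemma}\label{compare}
Let $x,x'\in[0,1)^E$. If $x'_e\le x_e$ and $a_{x'}(e)\le a_x(e)$ for every edge $e$, then $F_G(x)/\Pi(x)\le F_G(x')/\Pi(x')$.
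\end{lemma}
\begin{proof}
A \emph{piece} is an edge or a circuit. For a circuit $C$, put
\[a_x(C)=2\prod_{e\in E(C)}\sqrt{x_ea_x(e)}=\frac{2\prod_{e\in E(C)}w_e}{\prod_{v\in V(C)}D_v(x)}.\]
Thus $a_{x'}(\gamma)\le a_x(\gamma)$ for every piece $\gamma$. For $U\subseteq V$, let $\Xi_x(U)=\sum_{\cP}\prod_{\gamma\in\cP}(-a_x(\gamma))$, summed over all sets $\cP$ of pairwise vertex-disjoint pieces of $G[U]$.

\begin{claim}
$\Xi_x(U)>0$ for all $U$, and $\Xi_x(V)=F_G(x)/\Pi(x)$.
\end{claim}
\begin{proof}[Proof of claim]
For $v\in U$, let $c_v$ be the sum of $w_e$ over the edges from $v$ to $V\setminus U$. Expand $Z=\Xi_x(U)\prod_{v\in U}D_v(x)$ as follows. A vertex $v$ not covered by $\cP$ contributes $D_v(x)$: it is either a \emph{root vertex}, with factor $1+c_v$, or it points to a neighbour $u\in U$, with factor $w_{uv}$. An edge $e\in\cP$ contributes $-w_e-w_e^2$: it is either a \emph{root edge}, with factor $-w_e$, or a \emph{marked} directed cycle of two pointers. A circuit in $\cP$ is a marked directed cycle of pointers, in either direction. Each mark carries a factor $-1$.

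Fix the roots and pointers, and sum over the choice of marks. The result is zero unless the pointers form no directed cycle. What remains are the spanning forests $H$ of $G[U]$ with one root vertex or one root edge in each component, all other edges pointing towards it. A component $T$ has one more vertex than it has edges, so summing over the roots gives
\[Z=\sum_H\ \prod_{e\in E(H)}w_e\ \prod_T\Big(1+\sum_{v\in V(T)}c_v\Big)>0.\]
When $U=V$ each $c_v$ is zero, and so $Z=F_G(x)/\prod_e(1-x_e)$.
\end{proof}

The claim holds for $x'$ too. For $v\in U$ we have
\[\frac{\Xi_x(U)}{\Xi_x(U-v)}=1-\sum_\gamma a_x(\gamma)\frac{\Xi_x(U\setminus V(\gamma))}{\Xi_x(U-v)},\]
summed over the pieces of $G[U]$ containing $v$. Each quotient on the right is a product of reciprocals of ratios of the kind on the left, for sets smaller than $U$. By induction on $|U|$, the left side does not decrease when $x$ is replaced by $x'$. Multiplying along a chain from $\varnothing$ to $V$ gives $\Xi_x(V)\le\Xi_{x'}(V)$.
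\end{proof}

In an irregular graph there is no evident choice of $x'$. We find one by minimising a function modelled on the Bethe free energy.

\begin{lemma}\label{variational}
Let $0<p<1$, $w=\frac p{1-p}$ and $\kappa=\frac{\sqrt p}{1-p}$. For all $s\in(0,1]^V$ and $r\in[0,\sqrt p]^E$ we have $\log F_G(p)\le\Phi(s,r)$, where
\begin{align*}
\Phi(s,r)={}&\sum_v\big((1+wd_v)s_v^2-1-2\log s_v\big)\\
&+\sum_{uv\in E}\Big(\log\frac{1-p}{1-r_{uv}^2}-2\kappa r_{uv}s_us_v\Big).
\end{align*}
\end{lemma}
\begin{proof}
As $\Phi\to\infty$ when some $s_v\to0$, we may assume that $(s,r)$ minimises $\Phi$ on the given domain. We have
\[\frac12\frac{\partial\Phi}{\partial r_{uv}}=\frac{r_{uv}}{1-r_{uv}^2}-\kappa s_us_v,\qquad
\frac12\frac{\partial\Phi}{\partial s_v}=(1+wd_v)s_v-\frac1{s_v}-\kappa\sum_{u\sim v}r_{uv}s_u.\]
The first is negative if $r_{uv}=0$ and nonnegative if $r_{uv}=\sqrt p$. The second is nonnegative if $s_v=1$, because $\kappa\sqrt p=w$. Hence all these derivatives vanish at the minimum, even if it is on the boundary.

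Put $x'_e=r_e^2\le p$ and $w'_e=x'_e/(1-x'_e)$. The vanishing of the derivatives gives
\[w'_{uv}=\kappa r_{uv}s_us_v,\quad w'_{uv}(1+w'_{uv})=w(1+w)s_u^2s_v^2,\quad D_v(x')=D_v(p)s_v^2.\]
So $a_{x'}(e)=a_p(e)$ for all $e$. Since $\sum_v(D_v(x')-1)=2\sum_ew'_e$, we also get $\Phi(s,r)=\log(\Pi(p)/\Pi(x'))$. Now use Lemma~\ref{compare} and $F_G(x')\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
Let $\lambda=\mu-1$, so that $pq=\lambda^{-2}$ and $q\le p$. As a function of $p$, the quantity $-\log\beta$ vanishes at $1/\lambda$ and has derivative
\[\frac1p\Big(\frac{\lambda-1}2\Big(\frac p{1-p}+\frac q{1-q}\Big)-1\Big)=\frac{\mu(p-1/\lambda)^2}{2p^2(1-p)(1-q)}.\]
Since $p^2(1-p)\le\frac4{27}$, this is at least $3\mu(p-1/\lambda)^2$. Thus $\beta\le e^{-\mu\eps^3}$.

Apply Lemma~\ref{variational} with the constant values $r=\sqrt q$ and $s^2=\frac{1-p}{\lambda p(1-q)}\le1$. Then $\Phi=n\Phi_1+m\Phi_2$, where
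\[\Phi_1=s^2-1-\log s^2\ge0,\qquad \Phi_2=2ws^2+\log\frac{1-p}{1-q}-\frac{2q}{1-q}.\]
From $(1+w\mu)s^2=\frac{1+\lambda q}{1-q}=1+\frac{\mu q}{1-q}$ we get $\Phi_1+\frac\mu2\Phi_2=\log\beta\le0$. Hence $\Phi_2\le0$, and $m\ge\mu n/2$ gives $\Phi\le n\log\beta$.
\end{proof}

Nonconstant choices of $s$ detect irregularity. For $h\in[0,1]^V$, let
\[Q_p(h)=\sum_{uv\in E}(h_u-h_v)^2+(1-p)\sum_v\big(1+\tfrac1p-d_v\big)h_v^2.\]
Up to a factor $p$, this is the quadratic form of the matrix in the Ihara--Bass formula.

\begin{lemma}\label{quadratic}
For each closed interval $J\subset(0,1)$ there is $c>0$ such that, for every graph $G$, if $p\in J$, $h\in[0,1]^V$ and $Q_p(h)\le0$, then
\[\log F_G(p)\le-c\,|Q_p(h)|^3/(n+m)^2.\]
\end{lemma}
\begin{proof}
Let $0\le\delta\le1$, $\gamma=\frac{1-p}{1+p}$ and $y_{uv}=\delta(h_u+h_v)$. In Lemma~\ref{variational}, take $s_v=e^{-\delta h_v}$ and $r_e=\sqrt p\,e^{-\gamma y_e}$. By Taylor's theorem, the terms of $\Phi$ for a vertex $v$ and an edge $e$ are
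\begin{gather*}
wd_v-2wd_v\delta h_v+2(1+wd_v)\delta^2h_v^2+O((1+d_v)\delta^3),\\
-2w+2wy_e-\tfrac{2w}{1+p}y_e^2+O(\delta^3),
\end{gather*}
uniformly for $p\in J$. In the sum the constant and linear terms cancel, leaving $\Phi=\frac{2w}{1+p}\delta^2Q_p(h)+O((n+m)\delta^3)$. So $\Phi\le-c_1|Q_p(h)|\delta^2+c_2(n+m)\delta^3$ for constants $0<c_1\le c_2$. Take $\delta=\frac{c_1|Q_p(h)|}{2c_2(n+m)}$, which is at most $1$ because $Q_p(h)\ge-2m$.
\end{proof}

We turn to nonintegral $\mu=k+\nu$. For $\lambda\in(k-1,k)$ and $\sigma=\lambda-k+1$, direct calculation gives
\begin{equation}\label{ratios}
(k+1)(1-r_1)=(1-\tfrac1\lambda)(1-\sigma),\qquad k(1-r_2)=(1-\tfrac1\lambda)\sigma r_2.
\end{equation}
In particular $\frac1\lambda<r_i<1$. The logarithmic derivative of $\frac\sigma{1-\sigma}$ is at least $4$, and that of $r_i$ is at least $-1$. So each function $\frac{\sigma r_i}{1-\sigma}$ increases strictly from $0$ to $\infty$ on $(k-1,k)$. Hence (\ref{root}) has a unique solution $\lambda_\mu$, and $r_i<1$ gives $\lambda_\mu>\mu-1$.

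\begin{proof}[Proof of Theorem~\ref{frac}(i)]
We may assume that $\lambda=1/p$ lies in $(k-1,\lambda_\mu)$ and that $m=\lceil\mu n/2\rceil$. Let $r=\min\{r_1,r_2\}$, and let $S$ be the set of vertices of degree greater than $k$. Put $h=1$ on $S$ and $h=r$ elsewhere. Bound the number of edges leaving $S$ by $\sum_{v\in S}d_v$ if $r=r_1$, and by $\sum_{v\notin S}d_v$ otherwise. This gives $Q_p(h)\le(1-p)\sum_v\psi(d_v)$, with $\psi$ as follows.

In the first case $\psi(i)=r^2(k+\sigma-i)$ for $i\le k$, and $\psi(i)=k+\sigma-i+\frac{(1-r)^2}{1-p}i$ for $i>k$. By (\ref{ratios}), $\psi(k)=r^2\sigma$ and $\psi(k+1)=-r(1-\sigma)$. The increment $\psi(i+1)-\psi(i)$ is $-r^2$ for $i<k$, is $-r(1-\sigma+r\sigma)$ for $i=k$, and is at most $-r$ for $i>k$, since $1-r\le1-p$.

In the second case $\psi(i)=r^2(k+\sigma-i)+\frac{(1-r)^2}{1-p}i$ for $i\le k$, and $\psi(i)=k+\sigma-i$ for $i>k$. Now $\psi(k)=r\sigma$ and $\psi(k+1)=-(1-\sigma)$. The increment is at least $-r^2$ for $i<k$, is $-(1-\sigma+r\sigma)$ for $i=k$, and is $-1$ for $i>k$.

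In both cases $\psi$ is concave, so it lies below the decreasing affine function that agrees with it at $k$ and $k+1$. Therefore $\sum_v\psi(d_v)\le n((1-\nu)\psi(k)+\nu\psi(k+1))$. The coefficient of $n$ is a positive multiple of $(1-\nu)r\sigma-\nu(1-\sigma)$, which is negative because $\lambda<\lambda_\mu$. Lemma~\ref{quadratic} completes the proof.
\end{proof}

\section{Lifts}\label{lifts}

In this section we construct graphs for which $F_G(p)$ is large. Fix a connected graph $G_0$ of minimum degree at least $2$, let $B=B(G_0)$, and let $\Gamma$ be the universal covering tree of $G_0$. A \emph{random $N$-lift} of $G_0$ replaces each vertex by $N$ copies, and each edge by an independent uniformly random perfect matching between the copies of its ends.

\begin{lemma}\label{count}
The expected number of circuits of length $t$ in a random $N$-lift of $G_0$ is at most $\tr(B^t)/2t$.
\end{lemma}
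\begin{proof}
Such a circuit can be traversed in $2t$ ways, each projecting to a tour of $G_0$. Fix a tour $(v_0,\dots,v_t)$ of $G_0$ in which $v$ occurs $n_v$ times among $v_1,\dots,v_t$ and $e$ is used $m_e$ times. As it does not backtrack, $m_e\le n_v$ whenever $v\in e$. Also $\sum_{e\ni v}m_e=2n_v$. The expected number of traversals projecting to this tour is zero if some $n_v>N$, and otherwise is $\prod_v(N)_{n_v}/\prod_e(N)_{m_e}$, where $(N)_i=N(N-1)\cdots(N-i+1)$. Since $(N)_i^{1/i}$ decreases with $i$, we have $\prod_{e\ni v}(N)_{m_e}\ge(N)_{n_v}^2$ for each $v$. Multiplying over $v$ shows that the expectation is at most $1$.
\end{proof}

Call $p_0\in(0,1)$ \emph{tame} if, in a $p_0$-random subset of $E(\Gamma)$, the number of $j$-edge paths starting at any given vertex has mean $O(1)$ and is nonzero with probability $O(1/j)$. This holds if $p_0\lambda_*(B)<1$, since the mean then decays exponentially. It also holds if $G_0$ is $d$-regular with $d\ge3$ and $p_0=\frac1{d-1}$. Here we use Kolmogorov's estimate that a critical branching process with finite positive variance survives for $j$ generations with probability $O(1/j)$ \cite[Section I.9]{an}.

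\begin{lemma}\label{construct}
If $p_0$ is tame, then there are $a,A>0$ with the following property. For every $p\le p_0$, every large multiple $n$ of $|V(G_0)|$ and every integer $1\le M\le n$, some $n$-vertex graph $G$ with the same average degree as $G_0$ satisfies
\[F_G(p)\ge\Big(1-\frac{An}{M^3}-o(1)\Big)e^{-\Sigma},\quad\text{where }\ \Sigma=\sum_{a\log n<t\le2M}\frac{p^t\tr B^t}{2t}.\]
The term $o(1)$ tends to zero as $n\to\infty$, uniformly in $p$ and $M$.
\end{lemma}
\begin{proof}
Choose $a$ so that $\sum_{t\le a\log n}\tr B^t=O(n^{1/40})$. Tameness gives $p^t\tr B^t=O(1)$, so $\Sigma=O(\log n)$. In a lift with $n$ vertices, let $b$ be the number of circuits of length at most $a\log n$, and let $Y$ be the sum of $p^{|C|}$ over the circuits with $a\log n<|C|\le2M$. By Lemma~\ref{count}, some lift has $Y+bn^{-1/20}\le\Sigma+o(1)$, and hence $b\le n^{1/10}$. Delete $b'\le b$ of its edges to obtain a graph $G'$ of girth greater than $a\log n$. Let $X$ be a $p$-random subset of $E(G')$.

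\begin{claim}
For each vertex $v$, the set $X$ contains a $j$-edge path starting at $v$ with probability $O(1/j)$, and a $2j$-edge path with midpoint $v$ with probability $O(1/j^2)$.
\end{claim}
\begin{proof}[Proof of claim]
We use McDiarmid's comparison argument \cite{mcd}. Lift the paths in question to $\Gamma$ through a fixed preimage of $v$, and give each of their edges the state of its image in $G'$. For each edge $e$ of $G'$ in turn, replace the common state of its preimages by independent states. No lifted path uses two preimages of $e$. So, given all the other states, the event that some lifted path is present is either already decided, or asks for at least one edge from a nonempty set of preimages of $e$. Its probability therefore does not decrease. At the end all states are independent, and the claim follows from tameness and the independence of different branches of $\Gamma$.
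\end{proof}

Each vertex of a circuit of length greater than $2M$ is the midpoint of a $2M$-edge path in that circuit. By Markov's inequality, $X$ contains such a circuit with probability $O(n/M^3)$.

The component of a given vertex in $X$ has expected size $O(j+n/j)$ for every $j$, and hence $O(\sqrt n)$. Two independent uniform vertices are thus equal, adjacent in $G'$, or connected in $X$ with probability $O(n^{-1/2})$. By averaging, there are $2b'$ distinct, pairwise nonadjacent vertices that lie in different components of $X$ with probability $1-o(1)$. Form $G$ by adding to $G'$ a perfect matching on these vertices.

By Harris' inequality, $X$ has no circuit of length at most $2M$ with probability at least $\exp(-Y/(1-p_0^{a\log n}))\ge e^{-\Sigma-o(1)}$. With probability $1-O(n/M^3)-o(1)$, it has no longer circuit and separates the chosen vertices. Both events are decreasing, and if both occur then $X$ together with the matching is a forest. A second use of Harris' inequality gives the lemma.
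\end{proof}

\begin{theorem}\label{lower}
For each integer $d\ge3$ there is $c>0$ with the following property. If $n$ is a large multiple of $d+1$ and $p=\frac{1-\eps}{d-1}$ with $\eps\in[0,1]$, then some $n$-vertex graph $G$ of average degree $d$ satisfies
\[F_G(p)\ge c\min\Big\{1,\sqrt{(\eps+n^{-1/3})\log n}\Big\}.\]
If $\eps\log n\to\infty$, the graphs can be chosen so that $F_G(p)\to1$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{construct} with $G_0=K_{d+1}$ and $p_0=\frac1{d-1}$. The matrix $B$ is primitive with row sums $d-1$, so $(d-1)^{-t}\tr B^t\to1$ exponentially fast. Thus
\[\Sigma\le\frac12\sum_{a\log n<t\le2M}\frac{e^{-\eps t}}t+o(1).\]
Take $M=\lceil(2An)^{1/3}\rceil$, and let $t_0=(\eps+n^{-1/3})^{-1}$. The terms with $t>t_0$ contribute $O(1)$, so $\Sigma\le\frac12\max\{0,\log(t_0/\log n)\}+O(1)$. This proves the first statement. For the second take $M=n$, and note that $\Sigma\le(a\eps\log n)^{-1}+o(1)$.
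\end{proof}

\begin{proof}[Proof of Theorem~\ref{frac}(ii)]
If $\frac\nu{1-\nu}=\frac j{k+1}$, take $k+1-j$ copies of $K_{j,k+1}$, join the copies of each vertex in the second side into a clique, and let $i=1$. Otherwise $\frac\nu{1-\nu}=\frac kj$; do the same with $k+2-j$ copies of $K_{j,k}$, and let $i=2$. The resulting graph $G_0$ has degrees $k$ and $k+1$, and average degree $\mu$.

Let $\lambda$ solve (\ref{root}) with $r_i$ in place of the minimum, so that $\lambda\le\lambda_\mu$. Put $h_v=1$ if $d_v=k+1$, and $h_v=r_i(\lambda)$ if $d_v=k$. From (\ref{ratios}) and $\frac{\sigma r_i}{1-\sigma}=\frac\nu{1-\nu}$ we get, at both kinds of vertex,
\[\sum_{u\sim v}(h_u-h_v)=(1-\tfrac1\lambda)(k+\sigma-d_v)h_v.\]
Equivalently, $\lambda\sum_{u\sim v}h_u=(\lambda^2+d_v-1)h_v$. So the vector $f(u,v)=\lambda h_v-h_u$ satisfies $Bf=\lambda f$. It is positive since $\lambda r_i>1$, and therefore $\lambda_*(B)=\lambda$. Every positive $p<1/\lambda_\mu$ is thus tame, and Lemma~\ref{construct} with $M=n$ gives $F_G(p)\to1$.
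\end{proof}

\section{Circuits}\label{circuits}

We first prove the main bound for graphs of bounded degree. Implied constants in the next theorem and its proof depend only on $d$.

\begin{theorem}\label{bounded}
Let $d\ge3$ be an integer, and let $G$ be an $n$-vertex graph with maximum degree at most $d$ and average degree $\mu\ge\frac52$. If $0<p\le\frac1{d-1}$ and $p(\mu-1)=1-\delta$, then
\[F_G(p)=O\big(\sqrt{\delta\log n}+n^{-1/6}(\log n)^{4/3}\big).\]
\end{theorem}
\begin{proof}
We may assume that $n$ is large. Deleting a vertex of degree at most $1$ does not change $F_G$, and decreases neither the average degree nor $|E|-|V|$. Keeping the original values of $n$ and $\mu$, we may therefore assume that $G$ has minimum degree at least $2$, average degree at least $\mu$, and $n/4\le m\le dn/2$. Set
\[M=\Big(\frac n{\log^5n}\Big)^{1/3},\qquad\eta=\frac1{M^2\log^3n},\qquad g=2\lceil3\log n\rceil,\qquad p_0=pe^{-1/M}.\]
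For $x\in[0,p_0]^E$ the row sums of $B_x$ are at most $e^{-1/M}$, so
\begin{equation}\label{trace}
\tr B_x^t\le dn\,e^{-t/M}.
\end{equation}
Define
\[\cL(x)=-\log\det(I-B_x)=\sum_{t\ge1}\frac{\tr B_x^t}t=\sum_W\frac{x(W)}{|W|},\]
where $W$ ranges over the tours and $|W|$ denotes length. This is the logarithm of the weighted Ihara zeta function. Let $\ell_e(x)$ be the total weight of the tours whose first edge is $e$. Rotating tours shows that $x_e\,\partial\cL/\partial x_e=\ell_e(x)$.

\begin{claim}\label{spread}
There is $x\in(0,p_0]^E$ such that $\ell_e(x)\le\eta$ for all $e$, $\cL(x)\le\log n$, and $e^{-\cL(x)}=O((\delta+1/M)\log n)$.
\end{claim}
\begin{proof}[Proof of claim]
Write $x_e=p_0e^{-y_e}$, and choose $y\in[0,\infty)^E$ to minimise $\cL(x)+\eta\sum_ey_e$. The minimum exists since $\cL\ge0$. Differentiating shows that $\ell_e(x)\le\eta$, with equality whenever $y_e>0$. If $\cL(x)>\log n$, scale $x$ down until $\cL(x)=\log n$; the claim then holds. So suppose that $\cL(x)\le\log n$.

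Let $y[W]$ be the sum of $y_e$ along a tour $W$. Then
\[\eta\sum_ey_e=\sum_ey_e\ell_e(x)=\sum_W\frac{y[W]e^{-y[W]}p_0^{|W|}}{|W|}.\]
Tours with $y[W]\le2\log n$ contribute at most $2\cL(x)\log n$. The others contribute at most $2n^{-2}\cL(p_0)\log n$, which is $o(1)$ by (\ref{trace}). Hence
\[\frac1m\sum_ey_e\le\frac{12\log^2n}{\eta n}=\frac{12}M.\]
By Lemma~\ref{entropy}, $\lambda=\lambda_*(B_x)\ge(1-\delta)e^{-13/M}\ge1-\delta-13/M$.

Now $\cL(x)\ge\sum_z\sum_{t\ge g}z^t/t$, where $z$ ranges over the at most $dn$ eigenvalues of $B_x$. Each real eigenvalue contributes a nonnegative amount, since $g$ is even. By Lemma~\ref{nonreal}, the others contribute $O(n2^{-g/2})=o(1)$ in total. So
\[\cL(x)\ge\sum_{t\ge g}\frac{\lambda^t}t-o(1)\ge\log\frac1{1-\lambda}-\log g-O(1),\]
which gives the claim.
\end{proof}

Fix such an $x$. We record three estimates. For each vertex $u$,
\begin{equation}\label{local}
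\sum_{\text{tours $W$ from }u}x(W)\le d\eta,\qquad\sum_{\substack{\text{non-backtracking}\\ \text{walks $W$ from }u}}x(W)^2\le3.
\end{equation}
The second holds because the walks of length $t\ge1$ contribute at most $d(d-1)^{-t-1}$. Also, splitting at $t=3M\log n$ and using (\ref{trace}) for larger $t$,
\begin{equation}\label{moment}
\sum_C|C|^2x(C)\le\sum_tt\tr B_x^t\le9M^2\cL(x)\log^2n+o(1)=O(1/\eta).
\end{equation}

\begin{claim}\label{simple}
$\cL(x)\le2\sum_Cx(C)+O(1)$.
\end{claim}
\begin{proof}[Proof of claim]
A non-backtracking walk of positive length from $v$ to $v$ consists of a possibly trivial non-backtracking walk, then a tour, then the reverse of the first walk. By (\ref{local}), these walks have total weight at most $3d\eta$ for each $v$.

The tours that go once round a circuit contribute $2\sum_Cx(C)$ to $\cL(x)$. Any other tour $W$ has a rotation that goes round a circuit from some vertex $v$, and then follows a non-backtracking walk of positive length from $v$ to $v$. The rotations of $W$ together contribute at most $x(W)$. So these tours contribute at most $3d\eta\sum_C2|C|x(C)$, which is $O(1)$ by (\ref{moment}).
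\end{proof}

\begin{claim}\label{long}
For all vertices $u,v$, the non-backtracking walks from $u$ to $v$ of length at least $2g$ have total weight $O(\eta)$.
\end{claim}
\begin{proof}[Proof of claim]
Let $P_t(u,v)$ be the total weight of those of length $t$, and let $S_t(u)=\sum_zP_t(u,z)^2$. Splitting a walk in the middle gives
\[P_t(u,v)\le\sum_zP_{\lfloor t/2\rfloor}(u,z)P_{\lceil t/2\rceil}(v,z)\le\tfrac12\big(S_{\lfloor t/2\rfloor}(u)+S_{\lceil t/2\rceil}(v)\big).\]
It is thus enough to show that $\sum_{t\ge g}S_t(u)=O(\eta)$ for each $u$. This is the sum of $x(W)x(W')$ over pairs of non-backtracking walks from $u$ with the same last vertex and the same length $t\ge g$. The pairs with $W=W'$ contribute $O(2^{-g})=O(\eta)$.

If $W\ne W'$, remove their longest common initial segment $W_1$ and their longest common final segment $W_2$. The rest of $W$, followed by the reverse of the rest of $W'$, is a tour $W_0$. It starts at the end of $W_1$, and $W_2$ starts at its midpoint. The triple $(W_1,W_0,W_2)$ determines the pair, and $x(W)x(W')=x(W_1)^2x(W_0)x(W_2)^2$. By (\ref{local}), these pairs contribute at most $9d\eta$.
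\end{proof}

\begin{claim}\label{theta}
The thetas of $G$ have total weight $O(1)$.
\end{claim}
\begin{proof}[Proof of claim]
A theta consists of three internally disjoint paths from a vertex $u$ to a vertex $v$. If one has length at least $2g$, regard it as an ear of the circuit formed by the other two. By Claim~\ref{long} and (\ref{moment}), such thetas have total weight $O(\eta)\sum_C|C|^2x(C)=O(1)$.

For the other thetas, divide the directed paths of $G$ into classes according to their first and last arcs. Call a class \emph{light} if its total weight is at most $\sqrt\eta$. Consider the classes of two of the three paths of a theta, both directed from $u$ to $v$. A member of the first class, followed by the reverse of a member of the second, is a tour with a prescribed first edge. This tour determines both members, as it visits $v$ only once. So the product of the weights of the two classes is at most $\eta$, and one of them is light. Each remaining theta is therefore a circuit of length less than $4g$ together with an ear from a light class. At most $(4gd)^2$ classes have both ends on such a circuit, so these thetas have total weight at most
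\[(4gd)^2\sqrt\eta\sum_Cx(C)=O(\sqrt\eta\log^3n)=o(1).\qedhere\]
\end{proof}

Lemma~\ref{janson} and Claims~\ref{simple} and~\ref{theta} give $F_G(p)\le F_G(x)=O(e^{-\cL(x)/2})$. The theorem follows from Claim~\ref{spread}, since $\sqrt{(\log n)/M}=n^{-1/6}(\log n)^{4/3}$.
\end{proof}

It remains to remove the bound on the maximum degree. The following is Theorem~\ref{main}.

\begin{theorem}
Let $\mu>2$. If $G$ has $n$ vertices and average degree at least $\mu$, and $p\ge\frac{1-\eps}{\mu-1}$ with $\eps\in[0,1]$, then $F_G(p)=O\big(\sqrt{\eps\log n}+n^{-1/6}(\log n)^{4/3}\big)$, where the implied constant depends only on $\mu$.
\end{theorem}
\begin{proof}
We may assume that $n$ is large and that $\eps\le1/\log n$, since otherwise the bound is trivial. By monotonicity we may also assume that $p=\frac{1-\eps}{\mu-1}$ and $m=\lceil\mu n/2\rceil$. If $\mu$ is not an integer, then $p$ exceeds a fixed number greater than $1/\lambda_\mu$, and Theorem~\ref{frac}(i) applies. So let $\mu=d\ge3$ be an integer.

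Let $S$ be the set of vertices of degree greater than $d$, and let $Y=\sum_{v\in S}(d_v-d)$. Then $\sum_{v\in S}d_v\le(d+1)Y$ and $\sum_{v\notin S}(d-d_v)\le Y$. Let $\alpha=\frac1{4(d+1)}$, and put $h=1$ on $S$ and $h=1-\alpha$ elsewhere. We have
\[\sum_{uv\in E}(h_u-h_v)^2\le\alpha^2(d+1)Y=\frac{\alpha Y}4,\qquad\sum_v(d-d_v)h_v^2\le-\alpha Y.\]
Since $p\le\frac12$ and $0\le1+\frac1p-d\le2d\eps$, it follows that $Q_p(h)\le-\alpha Y/4+2d\eps n$.

If $Y\ge16d\eps n/\alpha+n^{2/3}\log n$, then $Q_p(h)\le-\alpha Y/8$. Lemma~\ref{quadratic} now gives $F_G(p)\le\exp(-c\log^3n)$ for some $c=c(d)>0$, which suffices.

Otherwise, delete at most $Y$ edges to obtain a spanning subgraph $G'$ of maximum degree at most $d$. Its average degree $\mu'$ is at least $d-2Y/n\ge\frac52$, and
\[1-p(\mu'-1)\le\eps+Y/n=O(\eps+n^{-1/3}\log n).\]
As $F_G(p)\le F_{G'}(p)$, the result follows from Theorem~\ref{bounded}.
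\end{proof}

\end{document}
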